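\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[One estimate for 2D MHD with vacuum]{Global strong solutions of the 2D nonhomogeneous MHD system with vacuum from a single estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Wang on global strong solutions with vacuum of the nonhomogeneous incompressible MHD system in a bounded planar domain. The central step of the known proofs is an $H^1$ estimate. We show that this step can be omitted. One differential inequality leads directly from the energy identity to the $H^2$ bound. It holds for Galerkin approximations, so no local existence theorem or blow-up argument is needed either.
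\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^2$ be a bounded smooth domain, not necessarily simply connected, with outer normal $\nu$. We consider
\begin{equation}\label{mhd}
\begin{aligned}
&\rho_t+u\cdot\nabla\rho=0,\qquad \dv u=\dv B=0,\\
&\rho(u_t+u\cdot\nabla u)-\Delta u+\nabla P=B\cdot\nabla B,\\
&B_t+u\cdot\nabla B-\Delta B=B\cdot\nabla u,
\end{aligned}
\end{equation}
with $\int_\Omega P=0$ and the boundary conditions
\begin{equation}\label{bc}
u=0,\qquad B\cdot\nu=0,\qquad \curl B=0\qquad\text{on }\partial\Omega .
\end{equation}
As in \cite{HW}, both diffusion coefficients are set to $1$. Other positive values only put weights in the form $a$ below. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product.

\begin{theorem}\label{main}
Let $0\le\rho_0\in H^2$. Let $u_0,B_0\in H^2$ be divergence free, satisfy \eqref{bc}, and satisfy
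\begin{equation}\label{comp}
-\Delta u_0+\nabla P_0-B_0\cdot\nabla B_0=\sqrt{\rho_0}\,g\qquad\text{for some }(P_0,g)\in H^1\times L^2 .
\end{equation}
Then \eqref{mhd}--\eqref{bc} has a unique global solution with data $(\rho_0,u_0,B_0)$ such that, for all $T<\infty$,
\begin{equation}\label{class}
\begin{gathered}
\rho,u,B\in C([0,T];H^2),\qquad P\in C([0,T];H^1)\cap L^2(0,T;H^2),\\
u_t,B_t\in L^2(0,T;H^1),\qquad \rho_t,\ \sqrt\rho\,u_t,\ B_t\in C([0,T];L^2).
\end{gathered}
\end{equation}
Moreover, put $K=e+\|(u_0,B_0)\|_{H^2}+\|g\|$ and $E_0=\|\sqrt{\rho_0}\,u_0\|^2+\|B_0\|^2$. Then
\begin{equation}\label{explicit}
\|(u,B)(t)\|_{H^2}^2+\int_0^t\|(u_t,B_t)\|_{H^1}^2\le K^{\exp(C(1+E_0)(1+t))},
\end{equation}
where $C$ depends only on $\Omega$ and $\|\rho_0\|_\infty$.
\end{theorem}

This contains the main theorem of Huang and Wang \cite[Theorem 1.3]{HW}.

\subsection*{Previous proofs}
For positive density and $B=0$, global solvability is classical \cite{AKM}. Local strong solutions with vacuum were constructed in three dimensions by Choe and Kim \cite{CK} and, for MHD, by Chen, Tan and Wang \cite{CTW}. The global proofs with vacuum that we know all use three successive estimates:
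\begin{enumerate}
\item[(i)] the energy identity;
\item[(ii)] an $H^1$ estimate, obtained by testing with $u_t$ or with $u_t+u\cdot\nabla u$;
\item[(iii)] an estimate for the time-differentiated equations, which relies on (ii).
\end{enumerate}
The difficulty lies in (ii), and there are three approaches to it.

Huang and Wang \cite{HW} prove a space-time logarithmic Sobolev inequality by Littlewood--Paley decomposition and apply it near a supposed blow-up time. They remark that this gives no explicit bound.

The second approach uses Desjardins' density-weighted logarithmic inequality \cite{De}. Danchin and Mucha \cite{DM} use it for $B=0$, and Zhong \cite{Zh} uses it for MHD with a Dirichlet condition on $B$. It is the shortest earlier route in bounded domains that we know, and it gives explicit bounds.

The third approach tests with the material derivative and treats the pressure by the div-curl lemma and Hardy--BMO duality. See L\"u, Shi and Zhong \cite{LSZ} and L\"u, Xu and Zhong \cite{LXZ}. It is also the method of the recent papers of H.~Wang \cite{HWa} ($B=0$, bounded domains) and X.~Wang \cite{XWa} (MHD in $\RR^2$). The later papers allow rougher data than Theorem~\ref{main}, a question we do not address.

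For MHD, each approach must also handle $\int (B\cdot\nabla B)\cdot u_t$, which $\|\sqrt\rho\,u_t\|$ does not control. One integrates by parts in time, and then compensates the indefinite term $\int(B\cdot\nabla u)\cdot B$ by separate $H^1$ or $L^4$ estimates for $B$.

\subsection*{What is new}
We remove step (ii). Set
\begin{equation}\label{W}
y=e+\|(u,B)\|_{H^1}^2,\qquad W=\|\sqrt\rho\,u_t\|^2+\|B_t\|^2+y^2\log y .
\end{equation}
We show that the computation (iii) alone gives
\[
W'\le C\,y\,W\log W .
\]
Since $y$ is integrable in time by (i), $W$ stays finite. The new ingredient is the term $y^2\log y$. It is large enough for $W$ to dominate $\|u\cdot\nabla u\|^2$. It is also small enough for its derivative to be handled by the Cauchy--Schwarz inequality and the dissipation in (iii), with no use of the equations.

Thus the integration by parts in time and the auxiliary estimates for $B$ disappear, along with the three special tools above. The only critical inequality needed is the elementary Lemma~\ref{log}, which we prove. The estimate holds for Galerkin approximations, so we also avoid the local existence theory and the continuation argument used in \cite{HW,LXZ,Zh}. No result on a nonlinear PDE is quoted.

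Passing directly from (i) to (iii) is the plan of Ladyzhenskaya's proof for constant density \cite{La}, where no correction term is needed. Frequency splitting and the logarithmic Gronwall argument are due to Brezis and Gallouet \cite{BG}. The approximation scheme and the time-differentiated identity are standard \cite{AKM,CK}.

\section{Preliminaries}

From now on $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $\Omega$ and $\bar\rho=1+\|\rho_0\|_\infty$.

\begin{lemma}\label{log}
Let $f\in H^2(\Omega)$, $w\in H^1(\Omega)$ and $L=(1+\|f\|_{H^1}^2)\log(e+\|f\|_{H^2})$. Then
\[
\|f\|_\infty\lesssim\sqrt L,\qquad \|w\nabla f\|\lesssim\sqrt L\,\|w\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Extend $f$ and $w$ to $\RR^2$ by an operator bounded on $H^1$ and $H^2$. Put $N=e+\|f\|_{H^2}$. Split any function as $h=h^\flat+h^\sharp$, with frequencies $|\xi|\le N^2$ and $|\xi|>N^2$ respectively. The Cauchy--Schwarz inequality in $\xi$ gives
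\[
\|h^\flat\|_\infty\lesssim\sqrt{\log N}\,\|h\|_{H^1},\qquad \|h^\sharp\|_\infty\lesssim N^{-2}\|h\|_{H^2}.
\]
With $h=f$ this is the first bound. Ladyzhenskaya's inequality gives $\|w^\sharp\|_4^2\lesssim\|w^\sharp\|\,\|\nabla w^\sharp\|\lesssim N^{-2}\|w\|_{H^1}^2$, and $\|\nabla f\|_4\lesssim N$. The second bound now follows from
$\|w\nabla f\|\le\|w^\flat\|_\infty\|\nabla f\|+\|w^\sharp\|_4\|\nabla f\|_4$.
\end{proof}

\subsection*{The linear operator}
Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields with zero normal trace. Its orthogonal complement is $\nabla H^1$. Let $\PP$ be the projection onto $L^2_\sigma$, applied componentwise to pairs. We use two textbook regularity results, valid for integers $k\ge0$.
\begin{itemize}
\item If $u\in H^1_0\cap L^2_\sigma$ is a weak solution of $-\Delta u+\nabla P=f$ and $2\le p<\infty$, then $\|u\|_{W^{k+2,p}}\le C_{k,p}\|f\|_{W^{k,p}}$ \cite[Theorem IV.6.1]{Ga}.
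\item If $B\in L^2_\sigma$, then $\|B\|_{H^{k+1}}\le C_k(\|\curl B\|_{H^k}+\|B\|)$ \cite[Appendix I]{Te}. In particular, $\PP$ is bounded on $H^k$.
\end{itemize}
Let $V=(H^1_0\cap L^2_\sigma)\times(H^1\cap L^2_\sigma)$. For $U=(u,B)$ and $\Phi=(\phi,\psi)$ in $V$ put
\begin{equation}\label{coer}
a(U,\Phi)=(\nabla u,\nabla\phi)+(\curl B,\curl\psi),\qquad\text{so that}\qquad \|\Phi\|_{H^1}^2\lesssim a(\Phi,\Phi)+\|\psi\|^2 .
\end{equation}
This form defines a nonnegative self-adjoint operator $A$ on $L^2_\sigma\times L^2_\sigma$ with compact resolvent. Suppose $AU=(f,h)$ and let $j=\curl B$. Then $(j,\curl\psi)=(h,\psi)$ for all $\psi\in H^1$, since neither side changes when $\psi$ is replaced by $\PP\psi$. This says that $j\in H^1_0$ and $h=(\partial_2j,-\partial_1j)=-\Delta B$. Hence $\dom A$ consists of the $U\in V\cap H^2$ satisfying \eqref{bc}, and
\begin{equation}\label{ell}
AU=(-\PP\Delta u,-\Delta B),\qquad \|U\|_{H^{k+2}}\le C_k(\|AU\|_{H^k}+\|U\|).
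\end{equation}
In particular the eigenfunctions of $A$ are smooth on $\overline\Omega$. Let $V_n$ be the span of the first $n$ of them, and let $\Pi_n$ be the $L^2$-orthogonal projection onto $V_n$.

\subsection*{The Galerkin system}
For $U=(u,B)$ write
\[
U^*=(B,u),\qquad R=\operatorname{diag}(\rho,\rho,1,1),\qquad F=B\cdot\nabla U^*-R(U_t+u\cdot\nabla U).
\]
After projection, the last two lines of \eqref{mhd} read $AU=\PP F$. The Galerkin system is
\begin{equation}\label{gal}
\rho_t+u\cdot\nabla\rho=0,\qquad AU=\Pi_nF,\qquad U(t)\in V_n .
\end{equation}
For a time-dependent $\Phi=(\phi,\psi)$, integration by parts gives the usual two identities
\begin{equation}\label{cancel}
(R(\Phi_t+u\cdot\nabla\Phi),\Phi)=\frac12\frac d{dt}\|\sqrt R\,\Phi\|^2,\qquad (B\cdot\nabla\Phi^*,\Phi)=\int B\cdot\nabla(\phi\cdot\psi)=0 .
\end{equation}
Test \eqref{gal} with $U$. The energy $E=\|\sqrt R\,U\|^2$ satisfies $E'+2a(U,U)=0$. By \eqref{coer},
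\begin{equation}\label{energy}
E(t)\le E(0),\qquad \int_0^ty\lesssim(1+E(0))(1+t).
\end{equation}

\section{The estimate}

Put $Z=\|\sqrt R\,U_t\|^2$ and $D=\|U_t\|_{H^1}^2$. Then \eqref{W} reads $W=Z+y^2\log y$.

\begin{proposition}\label{key}
Let $U\in C^2([0,T];V_n)$ and $\rho\in C^1([0,T];H^1)$ solve \eqref{gal}, with $0\le\rho\le\bar\rho$. Then
\begin{equation}\label{ineq}
W'+cD\le C\,y\,W\log W,
\end{equation}
where $c,C>0$ depend only on $\Omega$ and $\bar\rho$.
\end{proposition}

\begin{proof}
Let $\Lambda=y\log W\ge1$. Note that
\begin{equation}\label{yL}
y\Lambda=2y^2\log y+y^2\log(W/y^2)\le3W .
\end{equation}

\emph{Step 1: bounds at a fixed time.} Let $N=e+\|U\|_{H^2}$. By \eqref{ell}, \eqref{gal} and Lemma~\ref{log},
\[
N^2\lesssim Z+(1+\|U\|_\infty^2)\,y\lesssim Z+y^2\log N .
\]
The right side is at most $WN$. So $N\lesssim W$, and therefore $\log N\lesssim\log W$. Inserting this in the last display and in Lemma~\ref{log}, and using \eqref{yL}, we get
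\begin{equation}\label{static}
\|U\|_{H^2}\lesssim\sqrt W,\qquad \|U\|_\infty\lesssim\sqrt\Lambda,\qquad \big\||w|\,|\nabla U|\big\|\lesssim\sqrt\Lambda\,\|w\|_{H^1}\quad(w\in H^1).
\end{equation}
Let $q=u\cdot\nabla u$. Since $|\nabla q|\le|u||\nabla^2u|+|\nabla u|^2$, it follows that
\begin{equation}\label{q}
\|q\|\lesssim\sqrt{\Lambda y}\lesssim\sqrt W,\qquad \|\nabla q\|\lesssim\sqrt\Lambda\,\|u\|_{H^2}\lesssim\sqrt{\Lambda W}.
\end{equation}

\emph{Step 2: the derivative of $Z$.} Differentiate $AU=\Pi_nF$ in time and test with $U_t\in V_n$. By \eqref{cancel} with $\Phi=U_t$,
\[
\tfrac12Z'+a(U_t,U_t)=\big(B_t\cdot\nabla U^*-R\,(u_t\cdot\nabla U),\,U_t\big)-\int\rho_t\,(u_t+q)\cdot u_t=:I+J .
\]
The integrand of $I$ is bounded by $C|\sqrt R\,U_t|\,|U_t|\,|\nabla U|$. So $|I|\lesssim\sqrt{Z\Lambda D}$ by \eqref{static}. In $J$, write $\rho_t=-\dv(\rho u)$ and integrate by parts. By \eqref{static} and \eqref{q},
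\begin{align*}
|J|&\le\|u\|_\infty\int\rho\,\big(2|u_t||\nabla u_t|+|q||\nabla u_t|+|\nabla q||u_t|\big)\\
&\lesssim\sqrt\Lambda\,\big(\sqrt{ZD}+\sqrt{WD}+\sqrt{\Lambda WZ}\big).
\end{align*}
As $Z\le W$, we have $|I|+|J|\lesssim\sqrt{\Lambda WD}+\Lambda W$.

\emph{Step 3: the derivative of $y^2\log y$.} By the Cauchy--Schwarz inequality, $|y'|\le2\sqrt{yD}$. Hence
\[
(y^2\log y)'\le 3y\log y\,|y'|\le6\sqrt{(y\log y)(y^2\log y)D}\le6\sqrt{\Lambda WD}.
\]

Finally, $D\lesssim a(U_t,U_t)+Z$ by \eqref{coer}. Adding Steps 2 and 3 gives $W'+2cD\lesssim\sqrt{\Lambda WD}+\Lambda W$ for some $c>0$. Young's inequality yields \eqref{ineq}.
\end{proof}

By \eqref{ineq}, the function $G=W+c\int_0^tD$ satisfies $(\log\log G)'\le Cy$. With \eqref{energy} and \eqref{static} we conclude that
\begin{equation}\label{bound}
\|U(t)\|_{H^2}^2+\int_0^t\|U_t\|_{H^1}^2\lesssim W(0)^{\exp(C(1+E(0))(1+t))}.
\end{equation}

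\section{Proof of Theorem \ref{main}}

What remains is routine. Section~\ref{reg} corresponds to the last step of \cite{HW}. The other subsections replace the local theory that is quoted there. We abbreviate $L^p(0,T;Y)$ to $L^p_tY$ and $C([0,T];Y)$ to $C_tY$, where $T<\infty$ is arbitrary.

\subsection{Approximate solutions}
Since $U_0=(u_0,B_0)\in\dom A$, the projections $U_0^n=(u_0^n,B_0^n)=\Pi_nU_0$ converge to $U_0$ in $H^2$, and $\|U^n_0\|_{H^2}\lesssim K$. Put
\[
r_n=B_0^n\cdot\nabla B_0^n-B_0\cdot\nabla B_0,\qquad \varepsilon_n=\|r_n\|^2+1/n\to0,
\]
and consider only $n$ with $\varepsilon_n\le1$. We solve \eqref{gal} with data $(\rho_0+\varepsilon_n,U_0^n)$.

Extend the eigenfunctions to $C_c^\infty(\RR^2)$, and add the unknown $X$ with $\partial_tX=u\circ X$ and $X(0)=\mathrm{id}$. Write every integral $\int\rho f$ in the equation for $U$ as $\int(\rho_0+\varepsilon_n)\,f\circ X$. This gives a smooth ODE for $(X,U)$ in $C(\overline\Omega;\RR^2)\times V_n$, on the open set where the matrix multiplying $U_t$ is invertible. Along the local solution, $X(t)$ is an area-preserving diffeomorphism of $\overline\Omega$. So $\rho=(\rho_0+\varepsilon_n)\circ X^{-1}\in C^1_tH^1$ and $U$ solve \eqref{gal}, and $\varepsilon_n\le\rho\le\bar\rho$. The matrix thus stays above $\varepsilon_n$ times the identity, and $U$ stays bounded by \eqref{energy}. Hence the solution is global. We call it $(\rho^n,U^n)$.

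To bound $W(0)$, test \eqref{gal} at $t=0$ with $\Phi=(\phi,\psi)=U^n_t(0)$. Since $(AU_0^n,\Phi)=(AU_0,\Phi)$, condition \eqref{comp} gives
\[
Z(0)=(r_n-\sqrt{\rho_0}\,g,\phi)+(\Delta B_0+B_0^n\cdot\nabla u_0^n,\psi)-(R\,(u_0^n\cdot\nabla U_0^n),\Phi)\lesssim K^2\sqrt{Z(0)} .
\]
Here we used $|(r_n,\phi)|\le\sqrt{\varepsilon_n}\,\|\phi\|\le\sqrt{Z(0)}$. Thus $W(0)\lesssim K^5$. Also $E(0)\to E_0$. So \eqref{bound} is uniform in $n$.

\subsection{The limit}
The sequence $U^n$ is bounded in $L^\infty_tH^2$, and $U^n_t$ is bounded in $L^2_tH^1$. Also $0\le\rho^n\le\bar\rho$, and $\rho^n_t=-\dv(\rho^nu^n)$ is bounded in $L^\infty_tH^{-1}$. By the Arzel\`a--Ascoli theorem, a subsequence satisfies, for every $T$,
\[
U^n\to U\ \text{in }C_tH^1,\qquad U^n_t\rightharpoonup U_t\ \text{in }L^2_tH^1,\qquad \rho^n\to\rho\ \text{in }C_tH^{-1}\text{ and weakly-$*$ in }L^\infty .
\]
Test \eqref{gal} with a fixed eigenfunction $(\phi,\psi)$ times a smooth function of $t$. Every term passes to the limit. For the term $\rho^nu^n_t\cdot\phi$, pair the strong convergence of $\rho^n$ in $C_tH^{-1}$ with the weak convergence of $u^n_t\cdot\phi$ in $L^2_tH^1_0$. Hence $AU=\PP F$ for a.e.\ $t$, and $\rho_t+\dv(\rho u)=0$ in distributions. The initial data are attained, and \eqref{explicit} follows from \eqref{bound} after enlarging $C$.

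The field $B\cdot\nabla u-u\cdot\nabla B$ is the rotated gradient of $u_1B_2-u_2B_1\in H^1_0$. So the magnetic component of $F$ already lies in $L^2_\sigma$. By \eqref{ell}, the equation $AU=\PP F$ therefore gives \eqref{bc} and the last two lines of \eqref{mhd}, with a unique $P$ of mean zero.

\subsection{Regularity}\label{reg}
By \eqref{explicit}, $F\in L^2_tL^4$. Stokes regularity gives $u\in L^2_tW^{2,4}\subset L^2_tW^{1,\infty}$. So $u$ has a bi-Lipschitz, area-preserving flow $X$. Testing the continuity equation with $\zeta\circ X^{-1}$, where $\zeta\in C_c^\infty(\Omega)$, shows that $\rho=\rho_0\circ X^{-1}$.

Such a flow propagates $H^2$. To see this, extend $u$ and $\rho_0$ to $\RR^2$ with compact support. If both are smooth, differentiating the transport equation up to twice gives
\[
\Big|\frac d{dt}\|\rho\|_{H^2}^2\Big|\lesssim\big(\|\nabla u\|_\infty\|\rho\|_{H^2}+\|\nabla^2u\|_4\|\nabla\rho\|_4\big)\|\rho\|_{H^2}\lesssim\|u\|_{W^{2,4}}\|\rho\|_{H^2}^2 .
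\]
In general, mollify $u$ and $\rho(s)$. The flows converge uniformly, so
\[
\|\rho(t)\|_{H^2(\RR^2)}\le\|\rho(s)\|_{H^2(\RR^2)}\exp\Big(C\Big|\int_s^t\|u\|_{W^{2,4}}\Big|\Big),
\]
first for $s=0$ and then for all $s,t$. Thus $\rho$ is weakly continuous in $H^2(\RR^2)$ and has continuous norm. Hence $\rho\in C_tH^2$.

Multiplication maps $H^2\times H^1$ continuously to $H^1$, so now $F\in L^2_tH^1$. By \eqref{ell}, $U\in L^2_tH^3$. Together with $U_t\in L^2_tH^1$, this gives $U\in C_tH^2$ \cite[\S5.9.2, Theorem 4]{Ev}. The equations then give $P\in L^2_tH^2$, $\rho_t\in C_tH^1$ and $B_t\in C_tL^2$.

\subsection{Continuity of the pressure}
We show that $\sqrt\rho\,u_t\in C_tL^2$. The momentum equation then gives $P\in C_tH^1$, which completes \eqref{class}.

Let $Y=H^1_0\cap L^2_\sigma$. In the dual space $Y'$ we have $\rho u_t=\Delta u+B\cdot\nabla B-\rho u\cdot\nabla u$, so $(\rho u_t)_t\in L^2_tY'$. For $0<h<1$ let $\delta_hf=(f(\cdot+h)-f)/h$ be the difference quotient in time, and put $v_h=\delta_hu$. Then $v_h\to u_t$ in $L^2_tY$ as $h\to0$. Since $\rho_t\in C_tL^2$, the family
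\[
\rho\,\partial_tv_h=\delta_h(\rho u_t)-(\delta_h\rho)\,u_t(\cdot+h)
\]
is bounded in $L^2_tY'$. For $w=v_h-v_k$ we have
\[
\frac d{dt}\int\rho|w|^2=2(\rho w_t,w)+\int\rho_t|w|^2 .
\]
So $\int\rho|w|^2\to0$ in $W^{1,1}(0,T)$, and hence uniformly, as $h,k\to0$. Thus $\sqrt\rho\,v_h$ is Cauchy in $C_tL^2$, and its limit is $\sqrt\rho\,u_t$.

\subsection{Uniqueness}
Let $(\tilde\rho,\tilde U)$ be another solution in the class \eqref{class} with the same data. Put $\sigma=\rho-\tilde\rho$, $\Phi=(\phi,\psi)=U-\tilde U$ and $Q=\|\sqrt R\,\Phi\|^2+\|\sigma\|^2$. Subtract the equations, test with $\Phi$ and $\sigma$, and use \eqref{cancel}:
\begin{align*}
\tfrac12Q'+a(\Phi,\Phi)&=\big(\psi\cdot\nabla\tilde U^*-R\,(\phi\cdot\nabla\tilde U),\,\Phi\big)-\int\sigma\,\phi\cdot(\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla\tilde\rho)\\
&\lesssim m\,\sqrt Q\,\|\Phi\|_4 .
\end{align*}
Here $m=\|\nabla\tilde U\|_4+\|\tilde u_t+\tilde u\cdot\nabla\tilde u+\nabla\tilde\rho\|_4$ belongs to $L^2(0,T)$. By \eqref{coer} and Young's inequality, $Q'+a(\Phi,\Phi)\lesssim(1+m^2)Q$. Since $Q(0)=0$, we get $Q=0$ and $a(\Phi,\Phi)=0$. So $\sigma=0$ and $\Phi=0$, and the pressures agree. This proves Theorem~\ref{main}. \qed

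\medskip
If $B_0=0$, then $(\rho,u,-B,P)$ is a solution with the same data, so $B=0$. This gives the result of \cite{HW} for the nonhomogeneous Navier--Stokes equations as well.

\end{document}
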